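\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[bookmarks=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bG}{{\boldsymbol\Gamma}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newenvironment{proof}[2]{\par\medskip\noindent{\em Proof of #1 \ref{#2}.}}{\hfill\mbox{$\square$}\par\medskip}

\begin{document}

\title{Extreme flows in oriented 2D percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andjel and Gray proved that the leftmost and rightmost open paths of planar oriented percolation, conditioned to exist, are stochastically monotone in the region available to them. We prove a stronger inequality for any number of disjoint paths, each confined to its own region. The bonds may have random capacities, and for identically distributed capacities the result holds if and only if their tail is log-concave. It follows from an inequality of Ahlswede--Daykin type for arbitrary families of flows. Applications include an interlacing property, a conditional inequality of BK type, and the stochastic monotonicity of the maximal flow in the displacement of the target.
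\end{abstract}

\section{Introduction}\label{sec:intro}

The purpose of this paper is to strengthen a theorem on extreme paths that was stated by Gray \cite{G} and proved by Andjel and Gray \cite{AG}. Their theorem says that if an obstacle is placed on the right, then the conditional laws of the leftmost and rightmost open paths move to the left. We sharpen this comparison, extend it to several paths competing for the same bonds, and determine the capacity distributions for which the extension is true.

Let
$$\Lambda=\{(x,t)\in\Z^2:\ t\geq 0,\ x+t\in 2\Z\},$$
with oriented bonds from each site $(x,t)$ to $(x\pm1,t+1)$, and let $L_t$ be the set of sites at height $t$. The bonds carry independent capacities $c_e\in\{0,1,2,\dots\}\cup\{\infty\}$, not necessarily identically distributed. Put $s_e(j)=P(c_e\geq j)$. The capacities have \emph{log-concave tails} if
\begin{equation}\label{LC}
s_e(j)^2\geq s_e(j-1)\,s_e(j+1)\qquad\mbox{for all $e$ and all $j\geq1$.}
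\end{equation}
Ordinary bond percolation, in which $c_e$ is $1$ with probability $p$ and $0$ otherwise, satisfies \eqref{LC}. So do binomial, Poisson and geometric capacities.

Fix $n\geq1$. An oriented path from $L_0$ to $L_n$ is regarded as a function $\pi:\{0,\dots,n\}\to\Z$. As in \cite{AG}, we also count the constants $-\infty$ and $+\infty$ as paths; they use no bonds. Paths are ordered pointwise. The pointwise minimum $\pi\wedge\pi'$ and maximum $\pi\vee\pi'$ of two paths are paths, because two paths cannot cross without meeting.

A \emph{$k$-flow} is a sequence $\gamma=(\gamma_1,\dots,\gamma_k)$ of paths with $\gamma_1\leq\dots\leq\gamma_k$. It is \emph{open} if every bond $e$ is used by at most $c_e$ of these paths. In bond percolation this means that the paths are open and have no bond in common. The order and the operations $\wedge,\vee$ extend to $k$-flows componentwise. For sets $\cF,\cG$ of paths or of $k$-flows, we write
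$$\cF\wedge\cG=\{\gamma\wedge\gamma':\gamma\in\cF,\ \gamma'\in\cG\},\qquad
\cF\vee\cG=\{\gamma\vee\gamma':\gamma\in\cF,\ \gamma'\in\cG\}.$$

A \emph{channel} is a finite set of paths closed under $\wedge$ and $\vee$. For two channels we write $\Gamma\preceq\Gamma'$ if $\Gamma\wedge\Gamma'\subset\Gamma$ and $\Gamma\vee\Gamma'\subset\Gamma'$; this is Veinott's strong set order. Every channel satisfies $\Gamma\preceq\Gamma$ and $\{-\infty\}\preceq\Gamma\preceq\{+\infty\}$. The basic example of a channel is the set $\Gamma(A,B)$ of paths from a finite set $A\subset L_0$ to a finite set $B\subset L_n$. Given $G\subset\Lambda$, let $\Gamma_{\ell(G)}(A,B)$ and $\Gamma_{r(G)}(A,B)$ consist of those of its paths which, at every height, are strictly to the left, respectively right, of $G$. These are channels too, and
\begin{equation}\label{obstacle}
\Gamma_{\ell(G)}(A,B)\preceq\Gamma(A,B)\preceq\Gamma_{r(G)}(A,B).
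\end{equation}

For a sequence $\bG=(\Gamma_1,\dots,\Gamma_k)$ of channels, let $\cL(\bG)$ be the set of $k$-flows with $\gamma_i\in\Gamma_i$ for every $i$. If $\cL(\bG)$ has an open member, then it has a smallest and a largest one (see Lemma \ref{l:open}), which we call the leftmost and rightmost open flows. Their conditional laws, given that an open member exists, are denoted by $\mu_{\bG}$ and $\nu_{\bG}$. Whenever we use these symbols, the conditioning event is assumed to have positive probability. Stochastic domination is denoted by $\leq$, and a law is \emph{positively associated} if any two increasing functions have nonnegative covariance under it.

Here is our main result.

\begin{theorem}\label{t1}
i) Assume \eqref{LC}. Let $k\geq1$ and let $\bG,\bG'$ be sequences of $k$ channels with $\Gamma_i\preceq\Gamma_i'$ for every $i$. Then, for all decreasing sets $V,V'$ and all increasing sets $U,U'$ of $k$-flows,
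\begin{align}
\mu_{\bG}(V)\,\mu_{\bG'}(V')&\leq\mu_{\bG}(V\cap V')\,\mu_{\bG'}(V\vee V'),\label{mainmu}\\
\nu_{\bG}(U)\,\nu_{\bG'}(U')&\leq\nu_{\bG}(U\wedge U')\,\nu_{\bG'}(U\cap U').\label{mainnu}
\end{align}
In particular,
\begin{equation}\label{mono}
\mu_{\bG}\leq\mu_{\bG'}\qquad\mbox{and}\qquad\nu_{\bG}\leq\nu_{\bG'},
\end{equation}
and all four laws are positively associated.

ii) Conversely, if the capacities are identically distributed and \eqref{LC} fails, then \eqref{mono} fails for $n=1$ and some $k,\bG,\bG'$ as in i).
\end{theorem}

Theorem 1.1 of \cite{AG} is \eqref{mono} for bond percolation, $k=1$ and the channels in \eqref{obstacle}. Giving all $k$ paths the same channel shows that their statement remains true for the extreme $k$-tuples of disjoint open paths, conditioned on the existence of $k$ such paths. We can also compare different values of $k$:

\begin{corollary}\label{c1}
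Assume \eqref{LC}. Let $\Gamma$ be a channel, and let $\mu_k$ be the conditional law of the leftmost open $k$-flow with all its paths in $\Gamma$. If $(\gamma_1,\dots,\gamma_{k+1})$ has law $\mu_{k+1}$, then
$${\rm Law}(\gamma_1,\dots,\gamma_k)\leq\mu_k\leq{\rm Law}(\gamma_2,\dots,\gamma_{k+1}).$$
The same holds for rightmost flows.
\end{corollary}

To see this, use \eqref{mono} to compare the sequence $(\Gamma,\dots,\Gamma)$ of length $k+1$ with $(\Gamma,\dots,\Gamma,\{+\infty\})$ and with $(\{-\infty\},\Gamma,\dots,\Gamma)$.

Theorem \ref{t1} comes from an inequality in which extreme flows need not exist. A \emph{family} is any finite set $\cF$ of $k$-flows, and $P(\cF)$ denotes the probability that some member of $\cF$ is open. For $0\leq i\leq k$ define the $k$-flow
$$\gamma\wedge_i\gamma'=(\gamma_1\wedge\gamma'_1,\dots,\gamma_i\wedge\gamma_i',\gamma_{i+1},\dots,\gamma_k).$$
A set of $k$-flows is \emph{left-closed} if it is closed under all the operations $\wedge_i$. We let $[\cF]$ be the smallest left-closed family containing $\cF$. When $k=1$, this is the closure of $\cF$ under $\wedge$.

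\begin{theorem}\label{t2}
Assume \eqref{LC}. Any two families $\cF,\cG$ of $k$-flows satisfy
\begin{equation}\label{fourk}
P(\cF)\,P(\cG)\leq P([\cF\wedge\cG])\,P([\cF\vee\cG]).
\end{equation}
For $k=1$ the second closure is unnecessary:
\begin{equation}\label{fourone}
P(\cF)\,P(\cG)\leq P([\cF\wedge\cG])\,P(\cF\vee\cG).
\end{equation}
\end{theorem}

This is a percolation analogue of Daykin's inequality $|\cF||\cG|\leq|\cF\wedge\cG||\cF\vee\cG|$ \cite{Da,AD}, so one might hope to remove the closures altogether. We show that this is impossible for every $k\geq2$, even in bond percolation. For $k=1$ we have not been able to decide whether the remaining closure in \eqref{fourone} is needed.

Apart from \cite{AG}, the closest earlier work is that of van den Berg and Kahn \cite{BK} and of van den Berg, H\"aggstr\"om and Kahn \cite{BHK1} on clusters conditioned to avoid a set. In \cite{BHK2} planar duality is used to turn these results into statements conditioned on one open crossing, and the positive association of a single extreme path in bond percolation is implicit there. The induction in Section \ref{sec:four} is adapted from \cite{BK,BHK1}. One new point is that it needs a closure property for only one of the four families. The other is that the competition between $k$ paths can be reproduced exactly by independent Bernoulli variables. The role of log-concavity recalls Efron's theorem \cite{E} on independent variables conditioned on their sum.

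Section \ref{sec:bl} contains three elementary lemmas. In Section \ref{sec:four} we establish two propositions and deduce Theorem \ref{t2} from them, and in Section \ref{sec:main} we prove Theorem \ref{t1}. Section \ref{sec:gen} treats other models and gives counterexamples to some stronger statements. The applications are in Section \ref{sec:app}.

\section{Basic lemmas}\label{sec:bl}

We first rewrite the model in a form that keeps only what the proofs use. Let $T$ be a finite set. In this section and the next, a path is a function $\pi:T\to\Z$, a \emph{cell} is a pair $e=(t,x)\in T\times\Z$, and $\pi$ uses $e$ if $\pi(t)=x$. The cells have independent capacities. Flows, open flows and left-closed families are defined as before.

The bond model is a special case. Take $T=\{0,\dots,n-1\}$ and encode a lattice path $\pi$ by the function
$$t\mapsto\min(\pi(t),\pi(t+1))=\max(\pi(t),\pi(t+1))-1.$$
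This identifies the bonds between $L_t$ and $L_{t+1}$ with the cells $(t,x)$, $x\in\Z$. The first expression shows that the encoding preserves $\wedge$, and the second that it preserves $\vee$. Since families are finite, we can encode $\pm\infty$ by constants $\pm M$, with $M$ larger than the absolute values of all other labels that occur, and give the cells $(t,\pm M)$ infinite capacity. Condition \eqref{LC} is preserved.

\begin{lemma}\label{l:open}
If the flows $\gamma$ and $\gamma'$ are open, then so are $\gamma\wedge\gamma'$ and $\gamma\vee\gamma'$.
\end{lemma}

\begin{proof}{Lemma}{l:open}
The paths of $\gamma\wedge\gamma'$ that use a given cell $e=(t,x)$, if there are any, have consecutive indices $j,\dots,i$. Then $\gamma_j(t)\geq x$ and $\gamma'_j(t)\geq x$, while one of $\gamma_i(t),\gamma'_i(t)$ equals $x$. So in one of the two flows all of the paths $j,\dots,i$ use $e$, and $i-j+1\leq c_e$. The argument for $\vee$ is symmetric.
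\end{proof}

\begin{lemma}\label{l:hull}
For any families, $[\cF]\wedge[\cG]\subset[\cF\wedge\cG]$ and $[\cF]\vee[\cG]\subset[\cF\vee\cG]$.
\end{lemma}

\begin{proof}{Lemma}{l:hull}
Let $*$ be either $\wedge$ or $\vee$. By distributivity,
$$(\gamma\wedge_i\gamma')*\delta=(\gamma*\delta)\wedge_i(\gamma'*\delta).$$
Hence, for each $\delta$, the set $\{\gamma:\gamma*\delta\in[\cF*\cG]\}$ is left-closed. If $\delta\in\cG$, this set contains $\cF$ and therefore $[\cF]$. Thus $[\cF]*\cG\subset[\cF*\cG]$. It follows that for $\delta\in[\cF]$ the same set contains $\cG$, and therefore $[\cG]$.
\end{proof}

The last lemma is the two-point case of the four functions theorem \cite{AD}. We include its standard proof.

\begin{lemma}\label{l:AD}
Let $f_i,g_i,a_i,b_i$, $i\in\{0,1\}$, be nonnegative numbers such that $f_ig_j\leq a_{i\vee j}b_{i\wedge j}$ for all $i,j$. Then, for $p,q\geq0$,
$$(qf_0+pf_1)(qg_0+pg_1)\leq(qa_0+pa_1)(qb_0+pb_1).$$
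\end{lemma}

\begin{proof}{Lemma}{l:AD}
The coefficients of $q^2$ and $p^2$ are compared by the hypothesis. For those of $pq$, put $u=f_0g_1$, $v=f_1g_0$, $y=a_1b_0$ and $z=a_0b_1$. Then $u,v\leq y$ and $uv=(f_0g_0)(f_1g_1)\leq yz$. If $y=0$, then $u+v=0$. Otherwise $(y-u)(y-v)\geq0$ gives $u+v\leq y+uv/y\leq y+z$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{sec:four}

We begin with an inequality for cuts. Consider a finite directed graph with vertex set $W$, whose arcs are open independently, with arbitrary probabilities. An arc $(u,v)$ \emph{leaves} a set $X\subset W$ if $u\in X$ and $v\notin X$. Call $X$ open if all arcs leaving it are open. For a collection $\cH$ of subsets of $W$, let $Q(\cH)$ be the probability that some member of $\cH$ is open.

\begin{proposition}\label{p:cuts}
Let $\cF,\cG,\cC,\cD$ be collections of subsets of $W$ such that $X\cap Y\in\cC$ and $X\cup Y\in\cD$ for all $X\in\cF$ and $Y\in\cG$. If $\cC$ is closed under pairwise intersections, then
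$$Q(\cF)\,Q(\cG)\leq Q(\cC)\,Q(\cD).$$
\end{proposition}

\begin{proof}{Proposition}{p:cuts}
We use induction on the number of arcs, and we may assume that $\cF$ and $\cG$ are nonempty. The set
$$Z=\bigcap_{X\in\cF,\,Y\in\cG}(X\cap Y)$$
belongs to $\cC$. Discard the members of $\cC$ and $\cD$ that do not contain $Z$. This preserves the hypotheses and does not increase the right side. Now every member of the four collections contains $Z$.

Suppose first that no arc leaves $Z$; this covers the base of the induction. Then $Q(\cC)=1$. By Harris' inequality \cite{H}, increasing events of independent Bernoulli variables are nonnegatively correlated. So, with probability at least $Q(\cF)Q(\cG)$, there are open sets $X\in\cF$ and $Y\in\cG$. An arc leaving $X\cup Y$ leaves $X$ or $Y$, so in this case $X\cup Y$ is an open member of $\cD$. Hence $Q(\cF)Q(\cG)\leq Q(\cD)$.

Suppose next that an arc $(u,v)$ leaves $Z$. Let $p$ be the probability that it is open, and let $Q'$ refer to the graph with this arc deleted. For each of the four collections $\cH$, put
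$$\cH^1=\cH,\qquad\cH^0=\{X\in\cH:v\in X\}.$$
Since all members of $\cH$ contain $u$, conditioning on the state of the arc gives
\begin{equation}\label{split}
Q(\cH)=(1-p)\,Q'(\cH^0)+p\,Q'(\cH^1).
\end{equation}
If $X\in\cF^i$ and $Y\in\cG^j$, then $X\cap Y\in\cC^{i\vee j}$ and $X\cup Y\in\cD^{i\wedge j}$. Both $\cC^0$ and $\cC^1$ are closed under pairwise intersections. The inductive hypothesis therefore yields
$$Q'(\cF^i)\,Q'(\cG^j)\leq Q'(\cC^{i\vee j})\,Q'(\cD^{i\wedge j}),\qquad i,j\in\{0,1\},$$
and we conclude by \eqref{split} and Lemma \ref{l:AD}.
\end{proof}

To apply this to flows, we replace the capacities by a second random environment. With the convention $0/0=0$, define
$$r_e(0)=1,\qquad r_e(m)=\frac{s_e(m)}{s_e(m-1)}\quad(m\geq1).$$
By \eqref{LC}, the sequence $r_e$ is nonincreasing. This is the only use of \eqref{LC} in the proof. It allows us to take independent Bernoulli variables $\xi(e,j,i)$, indexed by the cells $e$ and the pairs $1\leq j\leq i\leq k$, with
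$$P(\xi(e,j,i)=1)=\frac{r_e(i-j+1)}{r_e(i-j)}.$$
The product of these probabilities telescopes: for $1\leq m\leq i$,
\begin{equation}\label{tele}
P\big(\xi(e,j,i)=1\mbox{ for all } j \mbox{ with } i-m<j\leq i\big)=r_e(m).
\end{equation}
Call a flow $\gamma$ \emph{$\xi$-open} if $\xi(e,j,i)=1$ whenever $j\leq i$ and both $\gamma_j$ and $\gamma_i$ use $e$. Let $\widetilde P(\cF)$ be the probability that $\cF$ has a $\xi$-open member. In general $\widetilde P(\cF)$ differs from $P(\cF)$, but we have the following.

\begin{proposition}\label{p:rep}
If the family $\cF$ is left-closed, then $P(\cF)=\widetilde P(\cF)$.
\end{proposition}

\begin{proof}{Proposition}{p:rep}
We describe a search for an open member of $\cF$, and show that it has the same law in the two environments. In this proof, ``open'' means $\xi$-open when the second environment is used. We may assume $\cF\neq\emptyset$.

For a cell $e$ and $1\leq m\leq i\leq k$, say that the \emph{test} $(e,i,m)$ succeeds if $c_e\geq m$ in the first environment, and if the event in \eqref{tele} occurs in the second. In both cases, the failure of $(e,i,m)$ implies the failure of $(e,i,m')$ for $m\leq m'\leq i$. For a flow $\gamma$, put
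$$m_\gamma(t,i)=\#\{j\leq i:\gamma_j(t)=\gamma_i(t)\}.$$
The indices counted here are consecutive and end at $i$. So, in either environment, $\gamma$ is open if and only if the test $\big((t,\gamma_i(t)),\,i,\,m_\gamma(t,i)\big)$ succeeds for all $t$ and $i$.

The search maintains a left-closed family $\cH\subset\cF$ that contains all open members of $\cF$. Initially $\cH=\cF$. While $\cH$ is nonempty it has a least element $g$, because $\wedge_k=\wedge$. There are $k$ stages, $i=1,\dots,k$. In stage $i$ we repeat the following step for as long as $g_i$ uses a cell not yet tested in this stage. Take the first such cell $e=(t,x)$ in some fixed order, and perform the test $(e,i,m_g(t,i))$. If it succeeds, leave $\cH$ unchanged. If it fails, replace $\cH$ by
$$\cH'=\{\gamma\in\cH:\gamma_i(t)>x\},$$
stop if this is empty, and otherwise update $g$. As $\cF$ is finite, the search terminates.

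We check that $\cH'$ has the required properties. It is clearly left-closed. A deleted flow $\gamma$ satisfies $\gamma\geq g$ and $\gamma_i(t)=g_i(t)=x$. Hence $m_\gamma(t,i)\geq m_g(t,i)$, and $\gamma$ is not open.

The flow $g$ can only increase during the search. Moreover,
\begin{equation}\label{frozen}
g_1,\dots,g_{i-1}\mbox{ do not change once stage $i$ has begun.}
\end{equation}
Indeed, in the step above, if $\gamma\in\cH'$, then $\gamma\wedge_{i-1}g$ also belongs to $\cH'$, and its first $i-1$ paths are $g_1,\dots,g_{i-1}$. So these are also the first $i-1$ paths of the least element of $\cH'$.

By \eqref{frozen}, a test of a cell $e$ in stage $i$ has third entry
\begin{equation}\label{rank}
m=1+\#\{j<i:\ g_j\mbox{ uses }e\},
\end{equation}
and this number does not change afterwards. Also, once a cell has failed in stage $i$, it is never again used by $g_l$ for any $l\geq i$. Thus at the end of stage $i$, each cell $(t,g_i(t))$ has passed its test with $m=m_g(t,i)$. If all $k$ stages are completed, $g$ is therefore open. If instead $\cH$ becomes empty, then $\cF$ has no open member.

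It remains to show that in both environments, given the past of the search, the next test $(e,i,m)$ succeeds with probability $r_e(m)$. In the second environment this follows from \eqref{tele}, since none of the variables $\xi(e,\cdot,i)$ has been examined before.

For the first environment, write $e=(t,x)$, so that currently $g_i(t)=x$. Suppose that $e$ was tested in a stage $j<i$. At that time $g_j(t)$ was equal to $x$. Since $g$ only increases and $g_j\leq g_i$, it still equals $x$, and in particular that test succeeded. Conversely, if $j<i$ and $g_j$ uses $e$, then $e$ was tested in stage $j$. By \eqref{rank}, there have thus been exactly $m-1$ earlier tests of $e$, with third entries $1,\dots,m-1$, and all succeeded. The past of the search is consequently the intersection of $\{c_e\geq m-1\}$ with an event determined by the other capacities. So the next test succeeds with probability $P(c_e\geq m\mid c_e\geq m-1)=r_e(m)$.
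\end{proof}

\begin{proof}{Theorem}{t2}
Choose $M$ such that all paths occurring in $\cF$ and $\cG$ take values in $[-M,M]$. Let
$$W=T\times\{-M,\dots,M+1\}\times\{1,\dots,k\},$$
and associate to a flow $\gamma$ with values in $[-M,M]$ the set
$$X(\gamma)=\{(t,x,i)\in W:\ x\leq\gamma_i(t)\}.$$
Then $X(\gamma\wedge\gamma')=X(\gamma)\cap X(\gamma')$ and $X(\gamma\vee\gamma')=X(\gamma)\cup X(\gamma')$. For each cell $e=(t,x)$ with $|x|\leq M$ and each pair $j\leq i$, draw an arc from $(t,x,j)$ to $(t,x+1,i)$, and declare it open if $\xi(e,j,i)=1$. This arc leaves $X(\gamma)$ exactly when $\gamma_j(t)\geq x\geq\gamma_i(t)$, that is, when $\gamma_j$ and $\gamma_i$ both use $e$. So $X(\gamma)$ is open if and only if $\gamma$ is $\xi$-open. Proposition \ref{p:cuts} now gives
\begin{equation}\label{tilde}
\widetilde P(\cF)\,\widetilde P(\cG)\leq\widetilde P(\cC)\,\widetilde P(\cD)
\end{equation}
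for any four families with values in $[-M,M]$ such that $\cF\wedge\cG\subset\cC$, $\cF\vee\cG\subset\cD$ and $\cC$ is closed under $\wedge$.

By Lemma \ref{l:hull}, we may apply \eqref{tilde} to $[\cF]$, $[\cG]$, $[\cF\wedge\cG]$ and $[\cF\vee\cG]$. By Proposition \ref{p:rep}, we may then replace $\widetilde P$ by $P$ in all four places. Since $P(\cF)\leq P([\cF])$ and $P(\cG)\leq P([\cG])$, this proves \eqref{fourk}.

If $k=1$, we can take $\xi(e,1,1)$ to be the indicator of $\{c_e\geq1\}$. Then $\widetilde P$ and $P$ agree on all families, and \eqref{fourone} is \eqref{tilde} with $\cC=[\cF\wedge\cG]$ and $\cD=\cF\vee\cG$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec:main}

We return to paths in $\Lambda$. Each family $\cL(\bG)$ is left-closed. So is its intersection with a decreasing set, because $\gamma\wedge_i\gamma'\leq\gamma$.

\begin{proof}{Theorem}{t1}
i) Write $\cL=\cL(\bG)$ and $\cL'=\cL(\bG')$. By hypothesis, $\cL\wedge\cL'\subset\cL$ and $\cL\vee\cL'\subset\cL'$. The leftmost open member of $\cL$ lies in a decreasing set $V$ if and only if some open member does. Hence
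$$\mu_{\bG}(V)=P(\cL\cap V)/P(\cL),$$
and likewise for $\bG'$. The set $V\vee V'$ is decreasing, since $\delta\leq\gamma\vee\gamma'$ implies $\delta=(\delta\wedge\gamma)\vee(\delta\wedge\gamma')$.

Now take $\cF=\cL\cap V$ and $\cG=\cL'\cap V'$. Then
$$\cF\wedge\cG\subset\cL\cap V\cap V',\qquad\cF\vee\cG\subset\cL'\cap(V\vee V'),$$
and both families on the right are left-closed. By Theorem \ref{t2},
$$P(\cL\cap V)\,P(\cL'\cap V')\leq P(\cL\cap V\cap V')\,P\big(\cL'\cap(V\vee V')\big).$$
Dividing by $P(\cL)P(\cL')$ gives \eqref{mainmu}. The reflection $\gamma\mapsto(-\gamma_k,\dots,-\gamma_1)$ reverses the order, and the reflected capacities still satisfy \eqref{LC}. So \eqref{mainnu} follows from \eqref{mainmu}.

If $V$ is the set of all $k$-flows, \eqref{mainmu} implies $\mu_{\bG'}(V')\leq\mu_{\bG}(V')$ for every decreasing $V'$, which means $\mu_{\bG}\leq\mu_{\bG'}$. If $\bG'=\bG$, it implies $\mu_{\bG}(V)\mu_{\bG}(V')\leq\mu_{\bG}(V\cap V')$, which is positive association. The statements about $\nu$ follow in the same way from \eqref{mainnu}.

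\medskip
ii) Drop the subscript $e$ from $s_e$ and $r_e$, and suppose that $s(j)^2<s(j-1)s(j+1)$ for some $j\geq1$. Then $s(1)\geq s(j+1)>0$ and $r(j)<r(j+1)$. Let $n=1$, and consider the three one-bond paths
\begin{equation}\label{three}
a:(0,0)\to(-1,1),\qquad b:(0,0)\to(1,1),\qquad d:(2,0)\to(1,1),
\end{equation}
which satisfy $a\leq b\leq d$. Take $k=j+1$ and
$$\bG=(\{a\},\{b\},\dots,\{b\},\{b,d\}),\qquad\bG'=(\{b\},\dots,\{b\},\{b,d\}),$$
where $\{b\}$ occurs $m=j-1$ times in $\bG$ and $m=j$ times in $\bG'$. Then $\Gamma_i\preceq\Gamma_i'$ for all $i$. In each case, the conditional probability that the last path of the leftmost open flow is $b$ equals
$$\frac{s(m+1)}{s(m+1)+s(1)\big(s(m)-s(m+1)\big)}=\frac{r(m+1)}{r(m+1)+s(1)\big(1-r(m+1)\big)}.$$
This is a strictly increasing function of $r(m+1)$. So the decreasing event $\{\gamma_k\leq b\}$ is strictly more likely under $\mu_{\bG'}$ than under $\mu_{\bG}$, contrary to \eqref{mono}.
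\end{proof}

\section{Generalizations and limits of Theorem \ref{t1}}\label{sec:gen}

The proofs of Theorem \ref{t1} i) and Theorem \ref{t2} use only the description by cells from Section \ref{sec:bl}. They therefore apply without change to several other models. With $T=\{0,\dots,n\}$ and the sites as cells, we obtain the results for site-disjoint paths in oriented site percolation, and the steps may range over any finite interval of integers. With one element of $T$ for each level of sites and one for each level of bonds, we obtain them for mixed site and bond capacities. With $T$ a finite subset of $\Z^d$, we obtain them for ordered systems of disjoint open Lipschitz surfaces in site percolation on $\Z^{d+1}$, since the functions with a given Lipschitz bound are closed under $\wedge$ and $\vee$. We do use independence of the cells, so the negatively correlated pairs of bonds allowed in \cite[Section 5]{AG} are not covered.

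We next show that three natural strengthenings of our results are false.

\medskip
\noindent{\em A common channel for all paths.} The example in the proof of Theorem \ref{t1} ii) uses different channels for different paths. Some hypothesis on the capacities is needed even when all paths share a channel. Let the capacities equal $3$ with probability $\varepsilon$, and $0$ or $1$ with probability $(1-\varepsilon)/2$ each. Take $k=3$, $n=1$, $A=\{(0,0),(2,0)\}$, $B=\{(-1,1),(1,1)\}$ and $G=\{(2,0)\}$. In the notation \eqref{three}, we have $\Gamma_{\ell(G)}(A,B)=\{a,b\}$ and $\Gamma(A,B)=\{a,b,d\}$. The first path of the leftmost open flow is $a$ exactly when $c_a\geq1$. As $\varepsilon\to0$,
$$P(c_a\geq1\mid c_a+c_b\geq3)\to\frac34,\qquad P(c_a\geq1\mid c_a+c_b+c_d\geq3)\to1.$$
So for small $\varepsilon$, the obstacle on the right makes it less likely that the first path is $a$.

\medskip
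\noindent{\em Removing the closures.} Consider bond percolation with any $p\in(0,1)$, and let $n=4$ and $k=2$. For signs $\alpha,\beta\in\{-1,+1\}$, let $\pi^{\alpha\beta}$ be the path with successive positions $0,\alpha,0,\beta,0$. Define
$$\gamma^{\alpha\beta}=(-\infty,\pi^{\alpha\beta}),\qquad\zeta=(\pi^{--},+\infty),$$
so that $\gamma^{\alpha\beta}\leq\zeta$, and put
$$\cF=\{\gamma^{-+},\gamma^{++},\zeta\},\qquad\cG=\{\gamma^{+-},\gamma^{++},\zeta\}.$$
Then $\cF\wedge\cG$ consists of all five flows, and $\cF\vee\cG=\{\gamma^{++},\zeta\}$. With $u=p^2$, inclusion--exclusion gives
$$P(\cF)=P(\cG)=3u^2-2u^3,\quad P(\cF\wedge\cG)=(2u-u^2)^2,\quad P(\cF\vee\cG)=2u^2-u^4.$$
Therefore
$$P(\cF)P(\cG)-P(\cF\wedge\cG)P(\cF\vee\cG)=u^4(1-u)^4>0.$$
Thus \eqref{fourk} is false without closures, although all four families here are closed under $\wedge$ and $\vee$. Appending copies of $+\infty$ gives an example for every $k\geq2$. The infinite paths are not essential. One can let each of them range instead over $N$ disjoint paths lying far away on the appropriate side, and take $N$ large.

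\medskip
\noindent{\em A pointwise inequality.} Inequality \eqref{mainmu} resembles the FKG lattice condition, but that condition fails already for one path. In bond percolation, let $\mu$ be the conditional law of the leftmost open path from $(0,0)$ to $(0,4)$. Then $\mu(\pi^{\alpha\beta})$ is proportional to the probability $z^{\alpha\beta}$ that $\pi^{\alpha\beta}$ is leftmost given that it is open. With $q=1-p$, we have
$$z^{--}=1-p^2,\qquad z^{-+}=z^{+-}=1-p^2-p^3q,\qquad z^{++}=(1-p^2)^2-p^4q^2.$$
Hence $z^{-+}z^{+-}-z^{--}z^{++}=p^2q^2$, and for every $p\in(0,1)$,
$$\mu(\pi^{-+})\,\mu(\pi^{+-})>\mu(\pi^{-+}\wedge\pi^{+-})\,\mu(\pi^{-+}\vee\pi^{+-}).$$

\section{Applications}\label{sec:app}

Two consequences are derived in \cite[Section 6]{AG}: a conditional negative correlation, and the monotonicity of the connection probability in the displacement. We give a counterpart of each for flows. Throughout this section we assume \eqref{LC}.

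Replacing two paths by their minimum and maximum changes neither the number of paths using each bond nor the number starting or ending at each site. So any finite collection of paths respecting the capacities can be sorted into an open flow. In particular, in bond percolation the events below simply assert the existence of bond-disjoint open paths.

\begin{corollary}\label{c2}
Let $A\subset L_0$ and $B_1,B_2,B_3\subset L_n$ be finite and nonempty, with $B_1$ strictly to the left of $B_2$ and $B_2$ strictly to the left of $B_3$. Let $H_{i,j,l}$ be the event that there is an open $(i+j+l)$-flow starting in $A$, with $i$ paths ending in $B_1$, $j$ in $B_2$ and $l$ in $B_3$. If $P(H_{0,j,0})>0$, then
$$P(H_{i,j,l}\mid H_{0,j,0})\leq P(H_{i,j,0}\mid H_{0,j,0})\,P(H_{0,j,l}\mid H_{0,j,0}).$$
\end{corollary}

For $j=0$ the conditioning is void, and in bond percolation the statement is then an instance of the BK inequality.

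\begin{proof}{Corollary}{c2}
Put $\Gamma_m=\Gamma(A,B_m)$, and let exponents denote repetition. Take
$$\cF=\cL(\Gamma_1^i,\Gamma_2^j,\Gamma_3^l),\qquad\cG=\cL(\{-\infty\}^i,\Gamma_2^j,\{+\infty\}^l).$$
Then $\cF\wedge\cG$ and $\cF\vee\cG$ are contained in the left-closed families $\cL(\{-\infty\}^i,\Gamma_2^j,\Gamma_3^l)$ and $\cL(\Gamma_1^i,\Gamma_2^j,\{+\infty\}^l)$, respectively. Theorem \ref{t2} gives
$$P(H_{i,j,l})\,P(H_{0,j,0})\leq P(H_{0,j,l})\,P(H_{i,j,0}).$$
All these events are contained in $H_{0,j,0}$, so it remains to divide by $P(H_{0,j,0})^2$.
\end{proof}

For the second application, call a nonempty finite set of consecutive sites in one level an interval. Let $N(A,B)$ be the maximal flow from $A$ to $B$, that is, the supremum of the integers $k\geq0$ for which there is an open $k$-flow from $A$ to $B$. In bond percolation it is the largest number of bond-disjoint open paths from $A$ to $B$.

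\begin{corollary}\label{c3}
Suppose that the capacities are identically distributed. Let $A\subset L_0$ and $B\subset L_n$ be intervals of fixed sizes, and let $x$ be the horizontal displacement from the center of $A$ to the center of $B$. Then $N(A,B)$ is stochastically nonincreasing in $|x|$.
\end{corollary}

For bond percolation, single sites and the event $\{N(A,B)\geq1\}$, this is the monotonicity obtained in \cite{AS,AG}, following \cite{G}.

\begin{proof}{Corollary}{c3}
Fix $k\geq1$. By translation invariance, $P(N(A,B)\geq k)$ is a function $f(x)$ of the displacement, and by reflection $f(x)=f(-x)$. The possible displacements are the integers of one parity. Let $0\leq x\leq y$ be two of them. Fix $A$, let $B_x$ and $B_y$ be the corresponding targets, and let $A'=A+(x+y,0)$, which is a subset of $L_0$ because $x+y$ is even.

Let $\cF$ be the family of all $k$-flows from $A$ to $B_y$, and $\cG$ the family of all $k$-flows from $A'$ to $B_x$. Then $P(\cF)=f(y)$ and $P(\cG)=f(-y)$. The intervals $A'$ and $B_y$ are translates to the right of $A$ and $B_x$. Hence every member of $\cF\wedge\cG$ goes from $A$ to $B_x$, and every member of $\cF\vee\cG$ goes from $A'$ to $B_y$. The family of all $k$-flows between two given finite sets is left-closed, so Theorem \ref{t2} yields
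$$f(y)^2=f(y)f(-y)\leq f(x)f(-x)=f(x)^2.$$
Thus $f(y)\leq f(x)$.
\end{proof}

Corollary \ref{c3} extends to finite nonnegative real capacities for which $P(c_e\geq s)$ is a log-concave function of $s$, such as exponential or uniform ones. Indeed, the integer capacities $\lfloor Kc_e\rfloor$ satisfy \eqref{LC}, and their maximal flow divided by $K$ converges to the real-valued maximal flow as $K\to\infty$.

\end{document}
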